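\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pt}{\partial_t}
\newcommand{\rr}{\sqrt{\rho}}
\newcommand{\rn}{\rho_n}
\newcommand{\rrn}{\sqrt{\rho_n}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sy}{\mathbb S}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[A short existence proof for the QNS equations]{A Short Proof of the Global Existence of Finite Energy Weak Solutions of the Quantum Navier-Stokes Equations}
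\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof that the Quantum Navier-Stokes system on the two or three dimensional torus has global finite energy weak solutions, in the usual sense of distributions. All positive viscosity and capillarity coefficients, all adiabatic exponents $\g>1$ and all data of finite energy are allowed. We use no Mellet-Vasseur estimate, no renormalization in the velocity and no damping. The main observation is that multiplying the momentum equation by a slowly varying function of $\log\rho$ removes the vacuum at the price of a uniformly small error. As a result, the approximating system needs only one parameter, and it can be solved by a system of ordinary differential equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Quantum Navier-Stokes (QNS) system
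\begin{equation}\label{eq:qns}
\begin{aligned}
&\pt\rho+\dive(\rho u)=0,\\
&\pt(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\g-2\nu\dive(\rho Du)-2\kappa^2\rho\nabla\Big(\frac{\Delta\rr}{\rr}\Big)=0
\end{aligned}
\end{equation}
in $(0,T)\times\T$, $d=2,3$, together with the initial conditions
\begin{equation}\label{eq:id}
\rho(0)=\rho^0,\qquad (\rho u)(0)=\rho^0u^0.
\end{equation}
Here $\rho\geq0$ is the density, $u$ is the velocity, $\g>1$, and the constants $\nu,\kappa>0$ measure viscosity and capillarity. System \eqref{eq:qns} is a Navier-Stokes-Korteweg system with viscosity proportional to $\rho$ and capillarity proportional to $1/\rho$; see \cite{BM} for a derivation.

The energy and the Bresch-Desjardins (BD) entropy \cite{BD,BDL} give compactness of the density, but they bound $\rho u\otimes u$ only in $L^\infty_tL^1_x$. Along a sequence of solutions this term may concentrate where the density vanishes. J\"ungel \cite{J}, following \cite{BDL}, avoided the problem by using test functions of the form $\rho\psi$. Solutions in the sense of distributions were obtained after adding a cold pressure \cite{GLV} or damping terms \cite{VY2} to the system.

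Antonelli and Spirito \cite{AS} proved global existence for \eqref{eq:qns} itself. Their result holds for $\kappa<\nu$ and $\g>1$ if $d=2$, and for $\kappa^2<\nu^2<\frac98\kappa^2$ and $1<\g<3$ if $d=3$. They rule out concentrations by a Mellet-Vasseur estimate \cite{MV} for an effective velocity, as in \cite{AS2}. This requires a carefully tuned approximating system with global smooth solutions, in the spirit of \cite{LX}; see also \cite{LZZ}. Lacroix-Violet and Vasseur \cite{LLV}, developing an idea of \cite{VY1}, removed the restrictions on the parameters. They start from the damped solutions that Vasseur and Yu \cite{VY2} construct through a Galerkin scheme and four further regularizations. They show by commutator estimates that these solutions are renormalized in the velocity, then remove the damping, and finally remove the renormalization. The same route is followed for other capillarities in \cite{AS3,JP}. In another direction, global strong solutions for large regular data and $\kappa=\nu$ have recently been found; see \cite{GHL} and the references there.

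We prove the theorem of \cite{AS}, with no restriction on the parameters, by a more direct argument. It rests on two remarks.

The first is that concentrations need not be ruled out. Write the viscous and capillary forces as $\dive(\rho\Sigma)$, where $\Sigma=2\nu Du+\kappa^2\nabla^2\log\rho$. Multiplying the momentum equation by $\phi(\rho)$, with $\phi\in C_c^\infty(0,\infty)$, gives
\begin{multline*}
\pt\big(\phi(\rho)\rho u\big)+\dive\big(\phi(\rho)(\rho u\otimes u-\rho\Sigma)\big)+\phi(\rho)\nabla\rho^\g\\
=-\rho\phi'(\rho)\,\big[\rho u\dive u+\rho\Sigma\nabla\log\rho\big].
\end{multline*}
The left-hand side does not see the vacuum and is stable under weak limits. The bracket is bounded in $L^1$ by the BD entropy. Hence the error is at most $C\sup_s|s\phi'(s)|$. For $\phi(s)=\chi(\delta\log s)$ with $\chi(0)=1$ the error is $O(\delta)$, while $\phi\to1$ on $(0,\infty)$ as $\delta\to0$.

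The second remark is that a single estimate suffices to construct the approximations. For small $c>0$, the energy of the system written in the effective velocity $w=u+c\nabla\log\rho$ controls everything we need, and a Galerkin scheme for $(\rho,w)$ preserves it exactly. The physical energy inequality is recovered afterwards by using $\nabla\log\rho$ as a test function. Our approximating system is
\begin{equation*}
\begin{aligned}
&\pt\rho+\dive(\rho u)=0,\\
&\pt(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\g+\e\rho\nabla\big(\Delta^2\rho-6\rho^{-7}\big)=\dive(\rho\Sigma).
\end{aligned}
\end{equation*}
The added terms keep the density between positive constants for fixed $\e$. Once multiplied by $\phi(\rho)$, they are $O(\sqrt\e)$.

Several ingredients come from earlier work. The family of effective velocities and the associated entropies appear in \cite{J,BDZ,AS2,AS}, and Galerkin schemes for an effective velocity in \cite{J,BDZ}. Combining a cold pressure with a higher order capillarity to bound the density from below is a device of \cite{BD2}, used also in \cite{VY2}. Taking a discrete density space that contains the products of discrete velocities is familiar in the numerical analysis of variable density flows. Test functions depending on $\rho$ go back to \cite{BDL}. An identity like the one above occurs in \cite[Section 3.2]{LLV}, for the damped system, as a step towards the renormalization in the velocity, and in \cite{AS3,JP} the density and the velocity are truncated together. Logarithmic cut-offs are of course classical. What is new, to our knowledge, is that truncating the density alone is enough, and the short construction that this permits.

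Section \ref{sec:defs} contains the definitions and the main result. The approximating system is introduced in Section \ref{sec:app}, and its energy inequality and truncated form are derived in Section \ref{sec:apriori}. The main theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:ex}, which does not depend on Sections \ref{sec:apriori} and \ref{sec:proof}, we solve the approximating system.

\section{Notations, Definitions and Main Result}\label{sec:defs}

\subsection{Notations}
Let $\T=\R^d/\mathbb Z^d$. We write $L^p_tH^s_x$ for $L^p(0,T;H^s(\T))$, and similarly for other spaces. The symbols $\int$ and $\iint$ denote integrals over $\T$ and $(0,T)\times\T$, and $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}$ and $H^1$. We set $(\nabla u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\dive B)_i=\partial_jB_{ij}$. The symmetric and antisymmetric parts of $\nabla u$ are $Du$ and $Au$. The space of real trigonometric polynomials with frequencies $|k|\leq N$ is $X_N$, and $P_N$ is the orthogonal projection onto it.

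Since $d\leq3$, we have $H^1\subset L^6$, $L^{3/2}\subset H^{-1}$ and $H^2\subset C^{1/2}$, and the embedding $W^{1,3/2}\subset L^2$ is compact. Moreover,
\begin{equation}\label{eq:prod}
\|gh\|_{H^s}\leq C\|g\|_{H^2}\|h\|_{H^s}\qquad\text{for } s=\pm1,\pm2.
\end{equation}
Apart from such textbook facts, the only result we quote is the Aubin-Lions lemma, in the form given in \cite[Corollary 4]{Si}.

\begin{lemma}\label{lem:AL}
Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact and the second continuous.
\begin{enumerate}
\item If $g_n$ is bounded in $L^2(0,T;X)$ and $\pt g_n$ in $L^1(0,T;Y)$, then $g_n$ is relatively compact in $L^2(0,T;B)$.
\item If $g_n$ is bounded in $L^\infty(0,T;X)$ and $\pt g_n$ in $L^2(0,T;Y)$, then $g_n$ is relatively compact in $C([0,T];B)$.
\end{enumerate}
\end{lemma}

\subsection{Weak Solutions}
For a positive density we always write
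\[
v=\nabla\log\rho,\qquad \Sigma=2\nu Du+\kappa^2\nabla v .
\]
Note that $\nabla v$ is symmetric and $\rr\,v=2\nabla\rr$. From $2\Delta\rr/\rr=\dive v+|v|^2/2$ we get
\begin{equation}\label{eq:bohm}
2\rho\nabla\Big(\frac{\Delta\rr}{\rr}\Big)=\dive(\rho\nabla v).
\end{equation}
Thus the viscous and capillary forces in \eqref{eq:qns} add up to $\dive(\rho\Sigma)$. By the product rule,
\begin{equation}\label{eq:stress}
\begin{aligned}
\rho\Sigma={}&2\nu\big(D(\rho u)-\rr u\otimes\nabla\rr-\nabla\rr\otimes\rr u\big)\\
&+\kappa^2\big(\nabla^2\rho-4\nabla\rr\otimes\nabla\rr\big),
\end{aligned}
\end{equation}
and the right-hand side makes sense also in the presence of vacuum.

\begin{definition}\label{def:ws}
We call $(\rho,u)$, with $\rho\geq0$, a finite energy weak solution of \eqref{eq:qns}-\eqref{eq:id} if the following hold.
\begin{enumerate}
\item Integrability: $\rho\in L^\infty_tL^\g_x$, $\rr\in L^\infty_tH^1_x$ and $\rr u\in L^\infty_tL^2_x$.
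\item Continuity equation: for all $\zeta\in C_c^\infty([0,T)\times\T)$,
\[
\int\rho^0\zeta(0)+\iint\rho\,\pt\zeta+\rho u\cdot\nabla\zeta=0.
\]
\item Momentum equation: for all $\psi\in C_c^\infty([0,T)\times\T;\R^d)$,
\begin{equation}\label{eq:wmom}
\begin{aligned}
&\int\rho^0u^0\cdot\psi(0)+\iint\rho u\cdot\pt\psi+(\rr u\otimes\rr u):\nabla\psi+\rho^\g\dive\psi\\
&+\nu\iint\rho u\cdot(\Delta\psi+\nabla\dive\psi)+4(\rr u\otimes\nabla\rr):D\psi\\
&+\kappa^2\iint2\rr\,\nabla\rr\cdot\nabla\dive\psi+4(\nabla\rr\otimes\nabla\rr):\nabla\psi=0.
\end{aligned}
\end{equation}
\item Energy inequality: $E(\rho,u)(t)\leq E(\rho^0,u^0)$ for a.e.\ $t\in(0,T)$, where
\[
E(\rho,u)=\int\frac12\rho|u|^2+\frac{\rho^\g}{\g-1}+2\kappa^2|\nabla\rr|^2.
\]
\end{enumerate}
\end{definition}

This is the notion used in \cite{AS}. The last two lines of \eqref{eq:wmom} are $-\iint\rho\Sigma:\nabla\psi$ written by means of \eqref{eq:stress}. (The tensor products in these lines are misprinted with the opposite sign in the arXiv version of \cite{AS}.)

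\subsection{Main result}
We assume only that the initial energy is finite:
\begin{equation}\label{eq:hyp}
\rho^0\geq0,\qquad\rho^0\in L^\g(\T),\qquad\sqrt{\rho^0}\in H^1(\T),\qquad\sqrt{\rho^0}u^0\in L^2(\T).
\end{equation}

\begin{theorem}\label{teo:main}
Let $d\in\{2,3\}$, $\nu>0$, $\kappa>0$, $\g>1$ and $0<T<\infty$. For all data satisfying \eqref{eq:hyp}, the problem \eqref{eq:qns}-\eqref{eq:id} has a finite energy weak solution on $(0,T)\times\T$.
\end{theorem}

This contains both main theorems of \cite{AS}. There the parameters are restricted as recalled in the introduction, $\rho^0$ is bounded above and below, and $\nabla\sqrt{\rho^0}$, $\sqrt{\rho^0}u^0$ have some extra integrability.

\section{The Approximating System}\label{sec:app}

\subsection{Approximating System}
Fix $\e>0$ and define
\[
f_\e(s)=\frac{s^\g}{\g-1}+\e s^{-6},\qquad
F_\e(\rho)=\int f_\e(\rho)+\frac\e2|\Delta\rho|^2,\qquad
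\mu=f_\e'(\rho)+\e\Delta^2\rho .
\]
The function $f_\e$ is convex and $\mu$ is the first variation of $F_\e$. Integrating by parts,
\begin{equation}\label{eq:I}
-\langle\mu,\Delta\rho\rangle=\cI(\rho):=\int f_\e''(\rho)|\nabla\rho|^2+\e|\nabla\Delta\rho|^2\geq0.
\end{equation}
The system announced in the introduction is
\begin{equation}\label{eq:aqns}
\begin{aligned}
&\pt\rho+\dive(\rho u)=0,\\
&\pt(\rho u)+\dive(\rho u\otimes u)+\rho\nabla\mu=\dive(\rho\Sigma).
\end{aligned}
\end{equation}
We take smooth initial data $(\rho^0_\e,u^0_\e)$ with $\rho^0_\e>0$, and look for distributional solutions in the class
\begin{equation}\label{eq:class}
\rho>0,\qquad\frac1\rho\in L^\infty_{t,x},\qquad\rho\in L^\infty_tH^2_x\cap L^2_tH^3_x,\qquad u\in L^\infty_tL^2_x\cap L^2_tH^1_x .
\end{equation}

We record what this regularity gives. By \eqref{eq:prod}, $\rho u\in L^2_tH^1_x$, so $\pt\rho\in L^2_{t,x}$. Let $b$ be smooth on $(0,\infty)$. Since $\nabla\rho\in L^\infty_tL^6_x$ and $\nabla^2\rho\in L^2_tL^6_x$, the chain rule yields $b(\rho)\in L^\infty_tH^2_x\cap L^2_tH^3_x$ and $\pt b(\rho)\in L^2_{t,x}$. Therefore $v\in L^\infty_tH^1_x$, and both $v$ and $b(\rho)\psi$, with $\psi$ a smooth vector field, belong to
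\[
\cX=\{\Psi\in L^2_tH^2_x:\ \pt\Psi\in L^2_tH^{-1}_x\}\subset C([0,T];L^2).
\]
Furthermore $\mu\in L^2_tH^{-1}_x$, so that $\rho\nabla\mu\in L^2_tH^{-2}_x$ by \eqref{eq:prod}, and $\rho u\otimes u\in L^2_tL^{3/2}_x$. Hence $\pt(\rho u)\in L^2_tH^{-2}_x$, and $\rho u$ is weakly continuous on $[0,T]$ with values in $L^2$. The initial conditions are understood in this sense.

\subsection{The effective velocity formulation}
For $\lambda\in\R$ let $u_\lambda=u+\lambda v$.

\begin{lemma}\label{lem:eff}
Let $(\rho,u)$ satisfy \eqref{eq:class} and the continuity equation, and let $\lambda\in\R$. Then the momentum equation in \eqref{eq:aqns} is equivalent to
\begin{equation}\label{eq:lambda}
\pt(\rho u_\lambda)+\dive(\rho u_\lambda\otimes u)+\rho\nabla\mu=\dive\big(\rho(\Sigma-\lambda\nabla u^T)\big).
\end{equation}
If it holds, then for every $\Psi\in\cX$ the function $\int\rho u_\lambda\cdot\Psi$ is absolutely continuous on $[0,T]$, and
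\begin{equation}\label{eq:test}
\begin{aligned}
\frac d{dt}\int\rho u_\lambda\cdot\Psi={}&\langle\pt\Psi+u\cdot\nabla\Psi,\rho u_\lambda\rangle
-\int\rho(\Sigma-\lambda\nabla u^T):\nabla\Psi\\
&+\langle\mu,\dive(\rho\Psi)\rangle .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\rho=\rho v$ and $\partial_i(\rho u_j)=\rho v_iu_j+\rho\,\partial_iu_j$. So the gradient of the continuity equation reads
\[
\pt(\rho v)+\dive(\rho v\otimes u)=-\dive(\rho\nabla u^T).
\]
Adding $\lambda$ times this identity to the momentum equation gives the equivalence.

Equation \eqref{eq:lambda} yields \eqref{eq:test} with $P_N\Psi\in H^1(0,T;X_N^d)$ in place of $\Psi$. We integrate in time and let $N\to\infty$. Then $P_N\Psi\to\Psi$ in $L^2_tH^2_x$, $\pt P_N\Psi\to\pt\Psi$ in $L^2_tH^{-1}_x$, and $P_N\Psi(t)\to\Psi(t)$ in $L^2$ for every $t$. All terms converge, because $\rho u_\lambda\in L^2_tH^1_x$, $\rho u_\lambda\otimes u\in L^2_tL^{3/2}_x$ and $\mu\in L^2_tH^{-1}_x$.
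\end{proof}

From now on we fix
\[
c=\min\Big\{\nu,\frac{\kappa^2}{2\nu}\Big\},\qquad\tk^2=\kappa^2-2\nu c+c^2>0,\qquad w=u+cv .
\]
Substituting $u=w-cv$ we find
\[
\Sigma-c\nabla u^T=\Sy(w)+\tk^2\nabla v,\qquad\text{where }\ \Sy(w)=(2\nu-c)Dw+cAw .
\]
By Lemma \ref{lem:eff} and \eqref{eq:bohm}, system \eqref{eq:aqns} is therefore equivalent, in the class \eqref{eq:class}, to
\begin{equation}\label{eq:wqns}
\begin{aligned}
&\pt\rho+\dive(\rho w-c\nabla\rho)=0,\\
&\pt(\rho w)+\dive\big(w\otimes(\rho w-c\nabla\rho)\big)+\rho\nabla M(\rho)=\dive(\rho\,\Sy(w)).
\end{aligned}
\end{equation}
Here $M(\rho)=\mu-2\tk^2\Delta\rr/\rr$ is the first variation of
\[
G(\rho)=F_\e(\rho)+2\tk^2\int|\nabla\rr|^2 .
\]
The energy of \eqref{eq:wqns}, which we call the entropy, and its dissipation are
\begin{align*}
\cE&=\int\frac12\rho|w|^2+G(\rho),\\
\cD&=\int\rho\big((2\nu-c)|Dw|^2+c|Aw|^2+c\tk^2|\nabla v|^2\big)+c\,\cI(\rho).
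\end{align*}

\begin{definition}\label{def:app}
An approximating solution is a solution of \eqref{eq:aqns} in the class \eqref{eq:class}, with data $(\rho^0_\e,u^0_\e)$, such that
\begin{equation}\label{eq:entropy}
\cE(t)+\int_0^t\cD\,ds\leq\cE(0)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{definition}

Approximating solutions exist for all such data by Theorem \ref{teo:app} below.

\section{A priori Estimates}\label{sec:apriori}

In this section $(\rho,u)$ is an approximating solution. We apply \eqref{eq:test} twice, with $\Psi=v$ and with $\Psi=\phi(\rho)\psi$. The first choice turns \eqref{eq:entropy} into the inequality for the physical energy
\[
E_\e=\int\frac12\rho|u|^2+2\kappa^2|\nabla\rr|^2+F_\e(\rho)\ \geq\ E(\rho,u).
\]

\begin{proposition}\label{prop:energy}
For a.e.\ $t\in(0,T)$,
\[
E_\e(t)+2\nu\int_0^t\!\!\int\rho|Du|^2\leq E_\e(0).
\]
\end{proposition}

\begin{proof}
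Take $\lambda=c-\nu$. We expand $w=u+cv$ in $\cE$ and $\cD$, and use $c^2+\tk^2=\kappa^2+2c\lambda$ and $c(2\nu-c)+\tk^2=\kappa^2$. This gives
\begin{align}
\cE&=E_\e+c\int\rho u_\lambda\cdot v,\label{eq:EE}\\
\cD&=\int\rho\big((2\nu-c)|Du|^2+c|Au|^2+2c(2\nu-c)Du:\nabla v+c\kappa^2|\nabla v|^2\big)+c\,\cI(\rho).\label{eq:DD}
\end{align}
The gradient of the equation $\pt\log\rho+u\cdot v+\dive u=0$ is
\[
\pt v+u\cdot\nabla v=-\rho^{-1}\dive(\rho\nabla u^T)\qquad\text{in }L^2_tH^{-1}_x .
\]
Hence \eqref{eq:test} with $\Psi=v$, together with \eqref{eq:I}, yields
\begin{align*}
\frac d{dt}\int\rho u_\lambda\cdot v
&=\int\rho\nabla u^T:(\nabla u+\lambda\nabla v)-\int\rho(\Sigma-\lambda\nabla u^T):\nabla v-\cI(\rho)\\
&=\int\rho\big(|Du|^2-|Au|^2-2(2\nu-c)Du:\nabla v-\kappa^2|\nabla v|^2\big)-\cI(\rho).
\end{align*}
Comparing with \eqref{eq:DD}, we see that
\[
\cD+c\,\frac d{dt}\int\rho u_\lambda\cdot v=2\nu\int\rho|Du|^2 .
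\]
It remains to insert this identity and \eqref{eq:EE} in \eqref{eq:entropy}.
\end{proof}

The second choice gives the identity that takes the place of the Mellet-Vasseur estimate. For $\phi\in C_c^\infty(0,\infty)$, extended by $\phi(0)=0$, set
\[
p_\phi(s)=\int_0^s\g\sigma^{\g-1}\phi(\sigma)\,d\sigma .
\]

\begin{proposition}\label{prop:trunc}
For all $\phi\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty([0,T)\times\T;\R^d)$,
\begin{equation}\label{eq:trunc}
\begin{aligned}
&\int\phi(\rho^0_\e)\rho^0_\e u^0_\e\cdot\psi(0)+\iint\phi(\rho)\big(\rho u\cdot\pt\psi+(\rho u\otimes u-\rho\Sigma):\nabla\psi\big)\\
&\qquad+\iint p_\phi(\rho)\dive\psi=\iint(R+Z)\cdot\psi,
\end{aligned}
\end{equation}
where $R\in L^1_{t,x}$ and $Z\in L^2_tH^{-2}_x$, which acts on $\psi$ by duality, are given by
\[
R=\rho\phi'(\rho)\,\big(\rho u\dive u+\rho\Sigma v\big),\qquad
Z=\e\phi(\rho)\big(42\rho^{-7}\nabla\rho+\rho\nabla\Delta^2\rho\big).
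\]
\end{proposition}

\begin{proof}
Integrate \eqref{eq:test} over $(0,T)$ with $\lambda=0$ and $\Psi=\phi(\rho)\psi$. By the continuity equation and the chain rule,
\begin{align*}
\pt\Psi+u\cdot\nabla\Psi&=\phi(\rho)(\pt\psi+u\cdot\nabla\psi)-\rho\phi'(\rho)(\dive u)\,\psi,\\
\nabla\Psi&=\phi(\rho)\nabla\psi+\rho\phi'(\rho)\,\psi\otimes v .
\end{align*}
The two terms containing $\phi'$ produce $R$. Finally, $sf_\e''(s)=\g s^{\g-1}+42\e s^{-7}$, so that $\phi(\rho)\rho\nabla\mu=\nabla p_\phi(\rho)+Z$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

\subsection{Uniform Bounds}
Let $\eta_n$ be standard mollifiers. Define smooth data by
\[
\sqrt{\rho^0_n}=\eta_n*\sqrt{\rho^0}+\frac1n,\qquad\sqrt{\rho^0_n}\,u^0_n=\eta_n*\big(\sqrt{\rho^0}u^0\big).
\]
These two sequences converge to $\sqrt{\rho^0}$ in $H^1\cap L^{2\g}$ and to $\sqrt{\rho^0}u^0$ in $L^2$. Then choose $\e_n\in(0,1/n)$ so small that $\e_n\int\big((\rho_n^0)^{-6}+|\Delta\rho^0_n|^2\big)\leq1/n$. Let $(\rn,u_n)$ be an approximating solution with these data and $\e=\e_n$. By construction
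\begin{equation}\label{eq:E0}
E_{\e_n}(0)\to E(\rho^0,u^0),
\end{equation}
and the initial entropies are bounded. Below, $C$ is independent of $n$ and of the cut-off $\phi$, while $C_\phi$ may depend on $\phi$ but not on $n$. We write
\[
\Lambda_n=\rrn\,u_n,\qquad S_n=\rrn\,\Sigma_n .
\]
Since $u_n=w_n-cv_n$, inequality \eqref{eq:entropy} gives
\begin{gather}
\|\rn\|_{L^\infty_tL^\g_x}+\|\rrn\|_{L^\infty_tH^1_x}+\|\Lambda_n\|_{L^\infty_tL^2_x}\leq C,\label{eq:ub1}\\
\|\rrn\nabla u_n\|_{L^2_{t,x}}+\|\rrn\nabla v_n\|_{L^2_{t,x}}+\|S_n\|_{L^2_{t,x}}+\sqrt{\e_n}\,\|\nabla\Delta\rn\|_{L^2_{t,x}}\leq C.\label{eq:ub2}
\end{gather}
The next lemma is essentially an inequality of J\"ungel \cite{J}; see also \cite{VY2}.

\begin{lemma}\label{lem:H2}
Let $b(s)=\sqrt s$ or $b\in C_c^\infty(0,\infty)$. Then $b(\rn)$ is bounded in $L^2_tH^2_x$.
\end{lemma}

\begin{proof}
We drop the index $n$. Since $\rho v=\nabla\rho$,
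\[
\int\rho|v|^4=-\int\rho\dive(|v|^2v)\leq4\Big(\int\rho|v|^4\Big)^{1/2}\Big(\int\rho|\nabla v|^2\Big)^{1/2}.
\]
So $\rr|v|^2$ is bounded in $L^2_{t,x}$ by \eqref{eq:ub2}. In both cases $|b|+s|b'|+s^2|b''|\leq C_b\sqrt s$, and therefore
\[
|b(\rho)|+|\nabla b(\rho)|+|\nabla^2b(\rho)|\leq C_b\rr\,\big(1+|v|^2+|\nabla v|\big).\qedhere
\]
\end{proof}

\subsection{Preliminary Lemmas}
Let $R_n$ and $Z_n$ be the remainders in \eqref{eq:trunc} for $(\rn,u_n)$.

\begin{lemma}\label{lem:rem}
For every $\phi\in C_c^\infty(0,\infty)$,
\[
\|R_n\|_{L^1_{t,x}}\leq C\sup_{s>0}|s\phi'(s)|,\qquad\|Z_n\|_{L^1_tH^{-2}_x}\leq C_\phi\sqrt{\e_n}.
\]
\end{lemma}

\begin{proof}
We have
\[
R_n=\rn\phi'(\rn)\big(\Lambda_n\,\rrn\dive u_n+2S_n\nabla\rrn\big),
\]
so the first bound follows from \eqref{eq:ub1}, \eqref{eq:ub2} and the Cauchy-Schwarz inequality. By \eqref{eq:prod}, at a.e.\ time
\[
\|Z_n\|_{H^{-2}}\leq C_\phi\e_n\|\nabla\rrn\|_{L^2}+C\e_n\|\rn\phi(\rn)\|_{H^2}\|\nabla\Delta\rn\|_{L^2}.
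\]
We integrate in time and use \eqref{eq:ub1}, \eqref{eq:ub2} and Lemma \ref{lem:H2}.
\end{proof}

\begin{lemma}\label{lem:conv}
There are $\rho\geq0$, $\Lambda$ and $S$ such that, along a subsequence,
\begin{gather}
\rrn\to\rr\quad\text{strongly in }L^2_tH^1_x\text{ and a.e.},\label{eq:c1}\\
\Lambda_n\overset{*}{\rightharpoonup}\Lambda\quad\text{in }L^\infty_tL^2_x,\qquad S_n\rightharpoonup S\quad\text{in }L^2_{t,x},\label{eq:c2}\\
\phi(\rn)\Lambda_n\to\phi(\rho)\Lambda\quad\text{strongly in }L^2_{t,x},\text{ for every }\phi\in C_c^\infty(0,\infty).\label{eq:c3}
\end{gather}
Moreover $\rho\in L^\infty_tL^\g_x$ and $\rr\in L^\infty_tH^1_x$.
\end{lemma}

\begin{proof}
The sequence $\pt\rrn=-\dive\Lambda_n+\frac12\rrn\dive u_n$ is bounded in $L^2_tH^{-1}_x$. So \eqref{eq:c1} follows from Lemmas \ref{lem:H2} and \ref{lem:AL}. The convergences \eqref{eq:c2} and the last assertion follow from \eqref{eq:ub1} and \eqref{eq:ub2}.

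Let $m_n=\phi(\rn)\rn u_n$. Then
\[
|m_n|+|\nabla m_n|\leq C_\phi\big(|\Lambda_n|+|\rrn\nabla u_n|+|\Lambda_n||\nabla\rrn|\big).
\]
By Lemma \ref{lem:H2}, $\nabla\rrn$ is bounded in $L^2_tL^6_x$, so $m_n$ is bounded in $L^2_tW^{1,3/2}_x$. By \eqref{eq:trunc},
\[
\pt m_n=-\dive\big(\phi(\rn)(\Lambda_n\otimes\Lambda_n-\rrn S_n)\big)-\nabla p_\phi(\rn)-R_n-Z_n,
\]
which is bounded in $L^1_tH^{-3}_x$ because $L^1\subset H^{-2}$. By Lemma \ref{lem:AL}, $m_n$ is relatively compact in $L^2_{t,x}$. Applying this with $\phi(s)/\sqrt s$ in place of $\phi(s)$, we find that $\phi(\rn)\Lambda_n$ is relatively compact in $L^2_{t,x}$. Its weak limit is $\phi(\rho)\Lambda$, since $\phi(\rn)\to\phi(\rho)$ boundedly and a.e. This proves \eqref{eq:c3}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Define $u=\Lambda/\rr$ on $\{\rho>0\}$ and $u=0$ on $\{\rho=0\}$. We do not claim that $\Lambda$ vanishes on the vacuum. However, $\nabla\rr=0$ a.e.\ on $\{\rho=0\}$, as for any Sobolev function, and so
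\begin{equation}\label{eq:u}
\rr u=\mathbf 1_{\{\rho>0\}}\Lambda,\qquad\rho u=\rr\Lambda,\qquad\rr u\otimes\nabla\rr=\Lambda\otimes\nabla\rr .
\end{equation}
The integrability conditions of Definition \ref{def:ws} hold by Lemma \ref{lem:conv}. The continuity equation passes to the limit by \eqref{eq:c1} and \eqref{eq:c2}.

We turn to the momentum equation. Fix $\psi$ and $\phi$ and let $n\to\infty$ in \eqref{eq:trunc}. The functions $\phi(\rn)\rrn$ and $p_\phi(\rn)$ converge boundedly and a.e. The convective term $\phi(\rn)\Lambda_n\otimes\Lambda_n$ is the product of a strongly and a weakly convergent sequence in $L^2_{t,x}$, by \eqref{eq:c3} and \eqref{eq:c2}. Using Lemma \ref{lem:rem} for the right-hand side, we obtain
\begin{multline*}
\Big|\int\phi(\rho^0)\rho^0u^0\cdot\psi(0)+\iint\phi(\rho)\big(\rr\Lambda\cdot\pt\psi+(\Lambda\otimes\Lambda-\rr S):\nabla\psi\big)\\
+\iint p_\phi(\rho)\dive\psi\Big|\leq C\|\psi\|_{L^\infty}\sup_{s>0}|s\phi'(s)| .
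\end{multline*}
Now take $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and choose
\[
\phi(s)=\chi(\delta\log s),\qquad\delta>0 .
\]
Then $|s\phi'(s)|\leq\delta\|\chi'\|_{L^\infty}$ and $0\leq p_\phi(\rho)\leq\rho^\g$. As $\delta\to0$, we have $\phi(\rho)\to\mathbf 1_{\{\rho>0\}}$ and $p_\phi(\rho)\to\rho^\g$ pointwise. Dominated convergence and \eqref{eq:u} give
\[
\int\rho^0u^0\cdot\psi(0)+\iint\rho u\cdot\pt\psi+(\rr u\otimes\rr u-\rr S):\nabla\psi+\rho^\g\dive\psi=0 .
\]
It remains to identify $\rr S$. By \eqref{eq:stress}, $-\iint\rrn S_n:\nabla\psi$ equals the last two lines of \eqref{eq:wmom} evaluated at $(\rn,u_n)$. Each term in this equality is the product of $\rrn$ or $\nabla\rrn$, which converge strongly in $L^2_{t,x}$, and of a factor converging weakly in $L^2_{t,x}$. Passing to the limit and using \eqref{eq:u}, we find that $-\iint\rr S:\nabla\psi$ equals the same two lines evaluated at $(\rho,u)$. This proves \eqref{eq:wmom}.

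Finally, let $J\subset(0,T)$ be an interval. Since $|\rr u|\leq|\Lambda|$, weak lower semicontinuity, Fatou's lemma, Proposition \ref{prop:energy} and \eqref{eq:E0} give
\[
\int_JE(\rho,u)\,dt\leq\liminf_{n\to\infty}\int_JE_{\e_n}\,dt\leq|J|\,E(\rho^0,u^0).
\]
As $J$ is arbitrary, the energy inequality holds for a.e.\ $t$. \qed

\section{Global Existence for the Approximating System}\label{sec:ex}

\begin{theorem}\label{teo:app}
For every $\e>0$ and all smooth data $(\rho^0_\e,u^0_\e)$ with $\rho^0_\e>0$, there exists an approximating solution on $(0,T)\times\T$ in the sense of Definition \ref{def:app}.
\end{theorem}

In this section $C$ may depend on $\e$ and on the data, but not on $N$. We discretize \eqref{eq:wqns} by looking for $\rho(t)\in X_{2N}$ and $w(t)\in X_N^d$ such that
\begin{equation}\label{eq:gal}
\begin{aligned}
&\pt\rho+P_{2N}\dive(\rho w-c\nabla\rho)=0,\\
&P_N\Big[\pt(\rho w)+\dive\big(w\otimes(\rho w-c\nabla\rho)\big)+\rho\nabla P_{2N}M(\rho)-\dive(\rho\,\Sy(w))\Big]=0 .
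\end{aligned}
\end{equation}
The initial values are $P_{2N}\rho^0_\e$ and $P_N(u^0_\e+c\nabla\log\rho^0_\e)$. Both converge in $C^\infty$ as $N\to\infty$, and we take $N$ so large that the first is positive.

\begin{lemma}\label{lem:gal}
System \eqref{eq:gal} has a solution on $[0,T]$. It satisfies $\frac d{dt}\cE+\cD=0$ and
\begin{equation}\label{eq:galb}
C^{-1}\leq\rho\leq C,\qquad\|\rho\|_{L^\infty_tH^2_x\cap L^2_tH^3_x}+\|w\|_{L^\infty_tL^2_x\cap L^2_tH^1_x}\leq C .
\end{equation}
\end{lemma}

\begin{proof}
If $\rho>0$, the map $z\mapsto P_N(\rho z)$ is positive definite on $X_N^d$. So \eqref{eq:gal} is an ordinary differential equation with a smooth vector field on the open subset $\{\rho>0\}$ of $X_{2N}\times X_N^d$, and it has a maximal solution.

Multiply the second equation by $w$ and integrate. The first two terms give
\[
\frac d{dt}\int\frac12\rho|w|^2+\frac12\int\big(\pt\rho+\dive(\rho w-c\nabla\rho)\big)|w|^2 ,
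\]
and the last integral vanishes because $|w|^2\in X_{2N}$. The viscous term gives $\int\rho\big((2\nu-c)|Dw|^2+c|Aw|^2\big)$. For the remaining term, the first equation, \eqref{eq:I} and \eqref{eq:bohm} yield
\begin{align*}
\int\rho w\cdot\nabla P_{2N}M(\rho)&=-\int M(\rho)\,P_{2N}\dive(\rho w)=\int M(\rho)\,(\pt\rho-c\Delta\rho)\\
&=\frac d{dt}G(\rho)+c\,\cI(\rho)+c\tk^2\int\rho|\nabla v|^2 .
\end{align*}
Adding up, $\frac d{dt}\cE+\cD=0$.

The bound on $\cE$ gives $\|\rho\|_{H^2}\leq C$ and $\int\rho^{-6}\leq C$ at each time. In particular $\rho$ is bounded in $C^{1/2}$. Integrating around a minimum point of $\rho$, we get
\[
\int_{|y|<1/2}\frac{dy}{(\min\rho+C|y|^{1/2})^{6}}\leq\int\rho^{-6}\leq C .
\]
Since $|y|^{-3}$ is not integrable near the origin for $d\leq3$, the left-hand side tends to infinity as $\min\rho\to0$. Hence $\rho\geq C^{-1}$. The other bounds in \eqref{eq:galb} now follow from those on $\cE$ and $\int_0^t\cD$. In particular the solution stays in a compact subset of $\{\rho>0\}$, so it exists on $[0,T]$.
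\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:app}]
Let $(\rho_N,w_N)$ be given by Lemma \ref{lem:gal}. Along a subsequence it converges weakly-$*$ in the spaces of \eqref{eq:galb} to some $(\rho,w)$. By \eqref{eq:prod}, $\rho_Nw_N$ is bounded in $L^2_tH^1_x$, hence $\pt\rho_N$ is bounded in $L^2_{t,x}$. Lemma \ref{lem:AL} gives
\begin{equation}\label{eq:rhoN}
\rho_N\to\rho\quad\text{uniformly and strongly in }L^2_tH^2_x .
\end{equation}
The sequence $\Delta\sqrt{\rho_N}/\sqrt{\rho_N}$ is bounded in $L^\infty_tL^2_x$ and $\Delta^2\rho_N$ is bounded in $L^2_tH^{-1}_x$. Together with \eqref{eq:rhoN}, this shows that $M(\rho_N)$, and therefore also $P_{2N}M(\rho_N)$, converges weakly to $M(\rho)$ in $L^2_tH^{-1}_x$.

The tensors $w_N\otimes(\rho_Nw_N-c\nabla\rho_N)$ and $\rho_N\Sy(w_N)$ are bounded in $L^2_tL^{3/2}_x$, and $\rho_N\nabla P_{2N}M(\rho_N)$ is bounded in $L^2_tH^{-2}_x$ by \eqref{eq:prod}. So $\pt P_N(\rho_Nw_N)$ is bounded in $L^2_tH^{-2}_x$, and $P_N(\rho_Nw_N)$ is relatively compact in $L^2_{t,x}$ by Lemma \ref{lem:AL}. Since
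\[
\|(I-P_N)(\rho_Nw_N)\|_{L^2_{t,x}}\leq N^{-1}\|\rho_Nw_N\|_{L^2_tH^1_x}\to0,
\]
the same is true of $\rho_Nw_N$. By \eqref{eq:rhoN} and the lower bound on $\rho_N$, we conclude that $w_N\to w$ strongly in $L^2_{t,x}$.

We now pass to the limit in \eqref{eq:gal}, tested against $\psi\in C_c^\infty([0,T);X_K)$ for fixed $K$, componentwise in the second equation. The convective tensor converges in $L^1_{t,x}$. The term $\int_0^T\langle P_{2N}M(\rho_N),\dive(\rho_N\psi)\rangle\,dt$ converges because $\dive(\rho_N\psi)$ converges strongly in $L^2_tH^1_x$. The other terms are immediate. By density, $(\rho,w)$ solves \eqref{eq:wqns} with the prescribed data. Then $u=w-cv$ satisfies \eqref{eq:class}, and $(\rho,u)$ solves \eqref{eq:aqns}.

Along a further subsequence, for a.e.\ $t$ we have $\rho_N(t)\to\rho(t)$ in $H^2$ and $w_N(t)\to w(t)$ in $L^2$, so the entropies at time $t$ converge. The initial entropies converge too. Finally, $\int_0^t\cD\,ds$ is a positive combination of the squared $L^2$ norms of
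\[
\rr\,Dw,\qquad\rr\,Aw,\qquad\rr\,\nabla v,\qquad\sqrt{f_\e''(\rho)}\,\nabla\rho,\qquad\nabla\Delta\rho ,
\]
and each of these is the weak limit in $L^2_{t,x}$ of its Galerkin counterpart. Inequality \eqref{eq:entropy} follows from Lemma \ref{lem:gal} by lower semicontinuity.
\end{proof}

\end{document}
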